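\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Dual potentials and convergence of Sinkhorn algorithm\\ for the continuous-time martingale Schr\"odinger bridge}
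\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence of dual potentials and convergence of the Sinkhorn algorithm for the continuous-time martingale Schr\"odinger bridge. In this problem a stochastic volatility diffusion is calibrated to vanilla options with minimal relative entropy. We allow finitely many maturities and all strikes in a compact interval, and the reference volatility is smooth and bounded above and below. Potentials exist if and only if the problem has finite value and the prescribed densities are positive. They belong locally to $H^{-1}$ and can fail to be functions. The main tool is a stability estimate: the relative entropy between two bridges is comparable to the squared $H^1$ distance between their marginals. For $H^2$ densities the Sinkhorn algorithm converges in relative entropy at rate $n^{-1/2}$. This rate cannot be improved, even for flat smiles. A preconditioned iteration converges exponentially from every starting point.
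\end{abstract}

\tableofcontents

\section{Introduction}

The martingale Schr\"odinger bridge was proposed by Henry-Labord\`ere \cite{HL} as a calibration method. Given a stochastic volatility diffusion with law $R$, one minimizes $H(Q\mid R)$ among the martingale measures $Q$ that reproduce the observed option prices. Only the drift of the volatility is modified. Formally, the optimizer has density
\begin{equation}\label{eq:exp}
\frac{\mathrm dQ}{\mathrm dR}=\exp\Bigl(-\varphi-\sum_{i}\psi_i(\log S_{T_i})-\int_0^Th_t\dd S_t\Bigr),
\end{equation}
where $S$ is the price and the $T_i$ are the maturities. The potentials $\psi_i$ are then sought by a gradient method or a Sinkhorn-type iteration. In \cite{HL} they are taken to be integrable maximizers of a dual problem; as noted in \cite{NW}, these statements are formal. Duality formulas in continuous time are proved in \cite{Zit}. Dual attainment is a separate matter, because the space of outcomes of semi-static strategies need not be closed \cite{ALS}.

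Most of the rigorous theory concerns the problem with two trading dates, known as entropy martingale optimal transport (EMOT). Potentials are constructed in \cite{NW} on the line and in \cite{CMS} in any dimension under a qualification condition. Exponential convergence of the Sinkhorn algorithm is proved in \cite{CCRW} on the line, and in \cite{EL} for general linear constraints when the iterates are bounded.

Related questions have been studied for semimartingale optimal transport. See \cite{CCLR} for well-posedness under partial marginal constraints, and \cite{BDKR} for a mirror flow on the torus.

Our starting point is the paper of Kazeykina, Ren and Wang \cite{KRW}. They bound the EMOT potentials uniformly modulo affine functions, control the entropy between two bridges by the entropy between their terminal marginals, and deduce exponential convergence in any dimension. Bifronte, Ley and Sylvestre \cite{BLS} have since obtained an exponential rate for a more explicit algorithm under weaker assumptions. We ask which of these conclusions survive in the continuous-time problem that motivates EMOT. To our knowledge, neither dual attainment nor a convergence rate was known there for a continuum of strikes.

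We consider one asset and one volatility factor, with arbitrary correlation in $(-1,1)$, finitely many maturities and a compact interval of strikes. The volatility is bounded above and below, so the Heston and SABR models are not covered. The market prices need not be close to those of the reference model.

The answers differ from those for two dates. The entropy between two bridges is comparable to the squared $H^1$ distance between their marginals, and to the squared $H^{-1}$ distance between their potentials (Theorem~\ref{thm:stab}). Potentials exist in $H^{-1}$ exactly when the value is finite and the prescribed densities are positive (Theorem~\ref{thm:rep}). The Sinkhorn algorithm then converges, at rate $n^{-1/2}$ for regular data (Theorem~\ref{thm:sink}). This rate is sharp, and the potentials need not be functions even for smooth data (Theorem~\ref{thm:sharp}). Exponential convergence is recovered by measuring the calibration error in $H^1$ (Theorem~\ref{thm:expo}).

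The exponent $-1$ has a simple explanation. At time $\tau$ before maturity, the sensitivity of the payoff $e^{i\omega x}$ to the volatility is of order $\omega^2\tau e^{-c\omega^2\tau}$. The risk that remains after continuous hedging therefore has variance of order $\omega^{-2}$. With two dates it has variance of order one. The main work is to prove a nonlinear version of this observation for large potentials.

Several of our tools come from elsewhere. The combination of stability with an entropy decrement follows \cite{CCGT,KRW}. We use the conditional Gaussian representation of \cite{RT}, and a decomposition into Picard iterates and a remainder in the spirit of \cite{DPD}. The existence proof relies on the uncertain volatility equation \cite{ALP} and on Dupire's formula \cite{Dup}. The rate $n^{-1/2}$ combines the view of the Sinkhorn algorithm as a gradient descent \cite{Leg} with an inner variation argument modelled on \cite{Sav}. Sobolev gradients were used for dual transport problems in \cite{JL}.

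Section~\ref{sec:main} describes the setting and the results. Section~\ref{sec:ent} contains the entropy identities, and Section~\ref{sec:unif} the uniform estimates. Stability is proved in Section~\ref{sec:stab}, existence of the potentials in Section~\ref{sec:exist}, and the convergence rates in Section~\ref{sec:rates}. The classical results we use are stated in the appendix.

\section{Main results}\label{sec:main}

Fix maturities $0=T_0<T_1<\dots<T_N=T$ and a \emph{window} of log-strikes $I=[x_-,x_+]$, with $x_-<x_+$. Let $R$ be the Wiener measure on $C([0,T];\R^2)$, with coordinate process $(W,B)$ and filtration $(\mathcal F_t)$. The price is $S=e^X$, where
\begin{equation}\label{eq:model}
\mathrm dX_t=-\tfrac12\sigma(V_t)^2\dd t+\sigma(V_t)\dd W_t,\qquad
\mathrm dV_t=b(V_t)\dd t+\rho\dd W_t+\sqrt\kappa\dd B_t,
\end{equation}
$(X_0,V_0)=(x_0,v_0)$ is deterministic, and $\kappa:=1-\rho^2$. We write $C_b^\infty$ for the smooth functions that are bounded together with each of their derivatives. The following assumption holds throughout.

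\begin{assumption}[Reference model]\label{ass:model}
We have $\sigma,b\in C_b^\infty(\R)$, $\sigma'>0$, $\sigma_-:=\inf\sigma>0$ and $|\rho|<1$.
\end{assumption}

Put $\sigma_+:=\sup\sigma$. The generator of $(X,V)$ is
\[
L=\tfrac12\sigma^2\cD+\rho\sigma\partial_{xv}+\tfrac12\partial_{vv}+b\partial_v,
\qquad \cD:=\partial_{xx}-\partial_x,
\]
and $\cD^*=\partial_{xx}+\partial_x$. Let $\cM$ be the set of probability measures $Q$ with finite relative entropy $H(Q\mid R)$ under which $S$ is a martingale. By Girsanov's theorem, under $Q\in\cM$ the process $W$ is a Brownian motion, $B$ acquires a drift $\alpha$, and $H(Q\mid R)=\frac12\E_Q\int_0^T\alpha_t^2\dd t$.

If $\nu_i$ is the law of $X_{T_i}$ under $Q$, the \emph{smile} of $Q$ is $m(Q)=(m_i(Q))_{i\le N}$, where
\[
m_i(Q):=\Bigl(\nu_i|_I,\ \int_{x<x_-}\mathrm d\nu_i,\ \int_{x<x_-}e^x\dd\nu_i\Bigr).
\]
For laws without atoms, this is the same information as the prices of all puts with maturity $T_i$ and log-strike in $I$. We identify measures with their densities. We shall see that for $Q\in\cM$ the smile belongs to the Hilbert space
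\[
\cH:=\bigl(H^1(I)\times\R^2\bigr)^N .
\]
Given $m\in\cH$, the \emph{martingale Schr\"odinger bridge problem} is
\begin{equation}\label{eq:msb}
\inf\{H(Q\mid R):\ Q\in\cM,\ m(Q)=m\}.
\end{equation}
Its value is finite exactly on the convex set $\cC:=\{m(Q):Q\in\cM\}$.

\begin{definition}[Potentials]
The space of potentials is the dual $\cE$ of $\cH$. We regard $\psi=(\psi_i)_{i\le N}\in\cE$ as a family of distributions on $\R$,
\[
\psi_i=\psi_i^\circ+(\beta_{i,0}+\beta_{i,1}e^x)\mathbf 1_{x<x_-},
\qquad \psi_i^\circ\in H^{-1}(\R),\quad \operatorname{supp}\psi_i^\circ\subset I,\quad\beta_i\in\R^2 .
\]
A potential is \emph{smooth} if every $\psi_i$ belongs to $C^\infty(\R)$.
\end{definition}

The norms of $\cH$ and $\cE$ are both denoted by $\|\cdot\|$. The second is equivalent to $\sum_i(\|\psi_i^\circ\|_{H^{-1}}+|\beta_i|)$. Smooth potentials are dense in $\cE$, and for them $\langle\psi,m(Q)\rangle=\sum_i\E_Q\psi_i(X_{T_i})$.

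For smooth $\psi$, let $u=u^\psi(t,x,v)$ be the bounded classical solution of
\begin{equation}\label{eq:hjb}
\partial_tu+Lu+\tfrac\kappa2u_v^2=0\ \text{ on }[T_{i-1},T_i)\times\R^2,\qquad
u(T_i-)=u(T_i)-\psi_i,\qquad u(T)=0 .
\end{equation}
Set $\Lambda(\psi):=u^\psi(0,x_0,v_0)$, and define $Q^\psi\in\cM$ by
\begin{equation}\label{eq:dens}
\frac{\mathrm dQ^\psi}{\mathrm dR}=\exp\Bigl(\int_0^T\alpha_t\dd B_t-\frac12\int_0^T\alpha_t^2\dd t\Bigr),
\qquad\alpha_t=\sqrt\kappa\,u^\psi_v(t,X_t,V_t).
\end{equation}
This density has the form \eqref{eq:exp}; see Proposition~\ref{prop:ent}. We write $m^\psi:=m(Q^\psi)$, and note that $Q^0=R$. The first theorem extends this construction to all potentials.

\begin{theorem}[Two-sided stability]\label{thm:stab}
We have $\cC\subset\cH$. The maps $\psi\mapsto u^\psi$ and $\psi\mapsto Q^\psi$ extend continuously to $\cE$, for locally uniform convergence on each $[T_{i-1},T_i)\times\R^2$ and for total variation respectively. For every $\psi\in\cE$:
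\begin{enumerate}
\item $u^\psi$ solves \eqref{eq:hjb}, the limits at $T_i-$ being taken in the sense of distributions;
\item $Q^\psi$ is given by \eqref{eq:dens}, and is the unique minimizer of $H(Q\mid R)+\langle\psi,m(Q)\rangle$ over $\cM$.
\end{enumerate}
For every $M$ there is $C_M$ such that, whenever $\|\psi\|,\|\psi'\|\le M$, each of the quantities
\begin{equation}\label{eq:three}
H(Q^\psi\mid Q^{\psi'}),\qquad\|\psi-\psi'\|^2,\qquad\|m^\psi-m^{\psi'}\|^2
\end{equation}
is at most $C_M$ times each of the others.
\end{theorem}

The second theorem identifies the smiles that admit potentials.

\begin{theorem}[Representation of the optimizer]\label{thm:rep}
For $m\in\cH$, the following are equivalent.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:msb} has finite value, and the $N$ prescribed densities are positive on $I$.
\item[(ii)] $m$ lies in the interior of $\cC$.
\item[(iii)] $m=m^{\psi^\star}$ for some $\psi^\star\in\cE$.
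\end{enumerate}
In this case $Q^\star:=Q^{\psi^\star}$ is the unique solution of \eqref{eq:msb}, and $\psi^\star$ is the unique minimizer of
\[
\Phi(\psi):=\Lambda(\psi)+\langle\psi,m\rangle .
\]
The sublevel sets of $\Phi$ are bounded, and $\Phi(\psi)-\Phi(\psi^\star)=H(Q^\star\mid Q^\psi)$ for all $\psi\in\cE$.
\end{theorem}

We call such smiles \emph{admissible}. They include the smiles of all smooth local volatility models that stay strictly within the range of $\sigma$.

\begin{proposition}[Local volatility smiles]\label{prop:lv}
Let $s\in C_b^\infty([0,T]\times\R)$ take its values in a compact subset of $(\sigma_-,\sigma_+)$. The smile of the diffusion $\mathrm dX=-\frac12s(t,X)^2\dd t+s(t,X)\dd W$, $X_0=x_0$, is admissible.
\end{proposition}

We turn to the computation of $\psi^\star$. As in \cite{KRW}, the Sinkhorn algorithm imposes the martingale constraint and a marginal constraint in turn.

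\begin{definition}[Martingale Sinkhorn iteration]\label{def:sink}
Let $m$ be admissible, with densities $\nu_i$ on $I$, and let $\psi^0=0$. To obtain $\psi^{n+1}$, start from $\psi=\psi^n$ and perform the following steps for $i=1,\dots,N$.

\smallskip\noindent\textbf{Step 1.} Compute $Q^\psi$, and let $\eta$ be the law of $X_{T_i}$ under it.

\smallskip\noindent\textbf{Step 2.} Let $\xi$ equal $\log(\eta/\nu_i)$ on $I$, an affine function of $e^x$ to the left of $I$, and a constant $\xi_+$ to the right of $I$. The three coefficients are chosen so that $e^{-\xi}\eta$ is a probability measure with smile $m_i$. Replace $\psi_i$ by $\psi_i+\xi-\xi_+$.
\end{definition}

\begin{theorem}[Convergence in relative entropy]\label{thm:sink}
For every admissible smile the iteration is well defined, and $H(Q^\star\mid Q^{\psi^n})$ decreases to zero. If the prescribed densities belong to $H^2(I)$, then
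\[
H(Q^\star\mid Q^{\psi^n})\le Cn^{-1/2},\qquad n\ge1 .
\]
\end{theorem}

For $o\in(x_-,x_+)$ and $\theta\in(0,1]$, put $I_\theta:=o+\theta(I-o)$. An admissible smile on $I$ determines an admissible smile on $I_\theta$.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $m\ne m(R)$ be admissible, with densities in $H^2(I)$. For every $o\in(x_-,x_+)$, with at most one exception, there is a set of $\theta\in(0,1)$ of positive Lebesgue measure for which the problem on $I_\theta$ has both of the following properties.
\begin{enumerate}
\item For some $c,C>0$ and all $n\geq1$, $\ cn^{-1/2}\le H(Q^\star\mid Q^{\psi^n})\le Cn^{-1/2}$.
\item At least one $\psi_i^\star$ is not a locally integrable function.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:lv}, this applies to the Black--Scholes smile of every volatility in $(\sigma_-,\sigma_+)$, except possibly one. So exponential convergence fails even for one maturity and a flat smile.

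Theorem~\ref{thm:stab} suggests a remedy. Let $\mathcal J:\cH\to\cE$ be the Riesz isomorphism. It acts as the identity on $\R^2$, and maps a smooth $g\in H^1(I)$ to
\[
(g-g'')\mathbf 1_I+g'(x_+)\delta_{x_+}-g'(x_-)\delta_{x_-}.
\]

\begin{theorem}[Exponential convergence after preconditioning]\label{thm:expo}
Let $m$ be admissible and let $\hat\psi^0\in\cE$ be arbitrary. Define
\[
\hat\psi^{n+1}=\hat\psi^n+s_n\,\mathcal J\bigl(m^{\hat\psi^n}-m\bigr),
\]
where $s_n$ is the largest number in $\{1,\frac12,\frac14,\dots\}$ for which $\Phi$ decreases by at least $\frac{s_n}2\|m^{\hat\psi^n}-m\|^2$. Then there is $q\in(0,1)$ such that
\[
H(Q^\star\mid Q^{\hat\psi^n})\le q^nH(Q^\star\mid Q^{\hat\psi^0}),\qquad n\ge0 .
\]
The potentials and the smiles also converge exponentially, in $\cE$ and $\cH$ respectively.
\end{theorem}

Below, constants may depend on the reference model, the maturities and the window. The notation $\lesssim$ means inequality up to a multiplicative constant.

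\section{Entropy identities}\label{sec:ent}

For smooth potentials, the identities we need follow from It\^o's formula.

\begin{proposition}[Exponential representation and entropy identities]\label{prop:ent}
Let $\psi,\psi'$ be smooth. Then $Q^\psi$ has the form \eqref{eq:exp}, with $\varphi=\Lambda(\psi)$ and $h=(u^\psi_x+\rho u^\psi_v/\sigma)/S$. For every $Q\in\cM$,
\begin{equation}\label{eq:pyth}
H(Q\mid Q^\psi)=H(Q\mid R)+\Lambda(\psi)+\sum_i\E_Q\psi_i(X_{T_i}).
\end{equation}
Moreover,
\begin{align}
H(Q^\psi\mid Q^{\psi'})&=\Lambda(\psi')-\Lambda(\psi)+\langle\psi'-\psi,m^\psi\rangle\label{eq:breg}\\
&=\frac\kappa2\,\E_{Q^\psi}\int_0^T\bigl(u^\psi_v-u^{\psi'}_v\bigr)^2(t,X_t,V_t)\dd t .\label{eq:gir}
\end{align}
\end{proposition}

\begin{proof}
By (A1), the derivatives of $u=u^\psi$ are bounded. It\^o's formula and \eqref{eq:hjb} give
\[
-\Lambda(\psi)=\sum_i\psi_i(X_{T_i})+\int_0^T(\sigma u_x+\rho u_v)\dd W+\log\frac{\mathrm dQ^\psi}{\mathrm dR},
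\]
which is \eqref{eq:exp}. The stochastic integral has mean zero under every $Q\in\cM$, whence \eqref{eq:pyth}. To get \eqref{eq:breg}, apply \eqref{eq:pyth} to $Q=Q^\psi$ with each of the two potentials and subtract. Finally, \eqref{eq:gir} is Girsanov's formula.
\end{proof}

\section{Uniform estimates}\label{sec:unif}

Here all data are smooth, but the estimates depend only on the $H^{-1}$ norms of their compactly supported parts. For use in Section~\ref{sec:rates}, we replace $L$ by the generator $L^\lambda$ of $(\lambda X,V)$, where $\lambda\in[1,2]$. Its semigroup is denoted by $P_\tau=P^\lambda_\tau$.

For $F=F(x,v)$, $q\in\{1,2,\infty\}$, $n\ge0$ and $\tau\in(0,T]$, set
\[
\|F\|_q:=\sup_{x,v}\|F(\cdot,v)\|_{L^q(x,x+1)},\qquad
[F]_{n,q,\tau}:=\max_{i+j\le n}\tau^{i/2}\|\partial_x^i\partial_v^jF\|_q .
\]
For a function $w(\tau,x,v)$ defined for $\tau$ in an interval $(0,\tau_1]\subset(0,T]$, set
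\[
\tn{w}_n:=\sup_\tau\tau^{3/4}[w(\tau)]_{n,\infty,\tau}
+\Bigl(\int_0^{\tau_1}[w(\tau)]_{n,2,\tau}^2\dd\tau\Bigr)^{1/2}.
\]
For a function of $t\in[0,T)$ we take the maximum of these norms over the intervals $[T_{i-1},T_i)$, with $\tau=T_i-t$. Derivatives in $v$ carry no weight in these norms.

\subsection{The reference semigroup}

\begin{lemma}[Linear estimates]\label{lem:lin}
For $0<s<\tau\le T$, $f\in H^{-1}(\R)$ and $k\in C_b^\infty(\R^2)$,
\begin{align}
[P_{\tau-s}F]_{n,q,\tau}&\le C_n[F]_{n,q,s},\label{eq:l1}\\
[P_{\tau-s}F]_{n,\infty,\tau}&\le C_n\tau^{-1/2}[F]_{n,1,s}\qquad\text{if }s\le\tau/2,\label{eq:l2}\\
\tn{P_\cdot(f+k)}_n&\le C_n\bigl(\|f\|_{H^{-1}}+\|k\|_{C^n}\bigr).\label{eq:l3}
\end{align}
The same bounds hold with $\partial_\lambda P$ in place of $P$.
\end{lemma}

\begin{proof}
Let $Z=\rho W+\sqrt\kappa B$ be the Brownian motion that drives $V$, and start $V$ from $v$. Given $Z$, the increment of $X$ over $[0,\tau]$ is Gaussian with mean and variance
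\[
\mu=\rho\int_0^\tau\sigma(V)\dd Z-\frac12\int_0^\tau\sigma(V)^2\dd t,\qquad
a=\kappa\int_0^\tau\sigma(V)^2\dd t\in[\kappa\sigma_-^2\tau,\kappa\sigma_+^2\tau].
\]
If $\gamma$ is the Gaussian density with mean $\lambda\mu$ and variance $\lambda^2a$, then
\[
P_\tau F(x,v)=\E\int F(x+y,V_\tau)\gamma(y)\dd y .
\]
The noise in the equation for $V$ is additive, so the derivatives of $V_t$ with respect to $v$ are bounded by constants. Hence all derivatives in $(v,\lambda)$ of $\lambda\mu/\sqrt\tau$ and $\lambda^2a/\tau$ have moments of every order, uniformly in $(\tau,v,\lambda)$.

Differentiating a Gaussian density in its mean or variance amounts to applying $-\partial_y$ or $\frac12\partial_y^2$. Each derivative of $\gamma$ in $(v,\lambda)$ is therefore a finite sum of terms $\Xi\gamma_l$, where $\gamma_l=(\sqrt\tau\partial_y)^l\gamma$ and $\E|\Xi|\le C$. We have
\[
\|\gamma_l\|_{L^1}\le C_l,\qquad\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|\gamma_l|\le C_l\tau^{-1/2}.
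\]
This gives \eqref{eq:l1} and \eqref{eq:l2}: the $x$-derivatives are placed on $F$ if $s>\tau/2$, and on the kernel otherwise. It also gives \eqref{eq:l3} when $f=0$.

To treat $f$, factor out of $\gamma$ the centred Gaussian density $\bar\gamma_\tau$ of variance $\kappa\sigma_-^2\tau/2$. The same argument gives $[P_\tau f]_{n,q,\tau}\lesssim\|\bar\gamma_\tau*f\|_{L^q(\R)}$. By duality and Plancherel's theorem,
\[
\|\bar\gamma_\tau*f\|_{L^\infty}\lesssim\tau^{-3/4}\|f\|_{H^{-1}},\qquad
\int_0^T\|\bar\gamma_\tau*f\|_{L^2}^2\dd\tau\lesssim\|f\|_{H^{-1}}^2 .\qedhere
\]
\end{proof}

\subsection{The nonlinear equation}

Each Picard iteration for \eqref{eq:hjb} loses one derivative in $v$, but the successive corrections gain a factor $\tau^{1/4}$. We iterate finitely many times and treat the remainder by the maximum principle.

\begin{proposition}[Uniform bounds and Lipschitz dependence]\label{prop:pde}
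Let $u$ solve \eqref{eq:hjb} with generator $L^\lambda$ and data $\psi_i=f_i+k_i$, where $f_i\in C_c^\infty(\R)$ and $k_i\in C_b^\infty(\R)$. Suppose that $\|f_i\|_{H^{-1}}\le M$ and $\|k_i\|_{C^j}\le M_j$ for all $i,j$. Let $\tilde u$ correspond to data $(\tilde\lambda,\tilde f_i,\tilde k_i)$ with the same bounds, and suppose that
\[
|\lambda-\tilde\lambda|\le\Delta,\qquad\|f_i-\tilde f_i\|_{H^{-1}}\le\Delta,\qquad\|k_i-\tilde k_i\|_{C^j}\le M_j\Delta .
\]
For every $n$ there is $C$, depending on $n$, $M$ and $(M_j)$, such that
\[
\tn{u}_n\le C,\qquad\tn{u-\tilde u}_n\le C\Delta .
\]
\end{proposition}

\begin{proof}
The conclusion on $[T_i,T_{i+1})$ bounds $u(T_i)$ and $(u-\tilde u)(T_i)/\Delta$ in every $C^j$. By backward induction it suffices to treat one interval. After reversing time and renaming the data, the problem is
\[
\partial_\tau u=L^\lambda u+\tfrac\kappa2u_v^2,\qquad u(0)=f+k,
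\]
where $k$ may now depend on $(x,v)$.

\emph{Bilinear estimates.} Write $w\in\mathcal X$ if $\tn{w}_n\le C_n$ for all $n$. For $\vartheta\ge0$, write $w\in\mathcal Y_\vartheta$ if
\[
[w(\tau)]_{n,1,\tau}+\tau^{1/2}[w(\tau)]_{n,\infty,\tau}\le C_n\tau^\vartheta\qquad\text{for all }n .
\]
Here the constants may depend only on the quantities in the statement. Since $\|F\|_2^2\le\|F\|_1\|F\|_\infty$, we have $\mathcal Y_\vartheta\subset\mathcal X$. Define
\[
\mathcal B(w,w')(\tau):=\frac\kappa2\int_0^\tau P_{\tau-s}F(s)\dd s,\qquad F=w_vw'_v .
\]
By \eqref{eq:l1} and \eqref{eq:l2},
\[
[\mathcal B]_{n,1,\tau}+\tau^{1/2}[\mathcal B]_{n,\infty,\tau}
\lesssim\int_0^\tau[F(s)]_{n,1,s}\dd s+\tau^{1/2}\int_{\tau/2}^\tau[F(s)]_{n,\infty,s}\dd s .
\]
If $w,w'\in\mathcal X$, the first integral is bounded by the Cauchy--Schwarz inequality, and the second integrand is $O(s^{-3/2})$. If $w\in\mathcal X$ and $w'\in\mathcal Y_\vartheta$, the two integrands are $O(s^{\vartheta-3/4})$ and $O(s^{\vartheta-5/4})$. Thus
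\begin{equation}\label{eq:bil}
\mathcal B(\mathcal X,\mathcal X)\subset\mathcal Y_0,\qquad
\mathcal B(\mathcal X,\mathcal Y_\vartheta)\subset\mathcal Y_{\vartheta+1/4}.
\end{equation}

\emph{An approximate solution.} Set $z_0=P_\cdot(f+k)$, $z_{j+1}=z_0+\mathcal B(z_j,z_j)$ and $d_j=z_{j+1}-z_j$. Then $d_0=\mathcal B(z_0,z_0)$ and $d_j=\mathcal B(z_j+z_{j-1},d_{j-1})$. By \eqref{eq:l3} and \eqref{eq:bil}, $z_j\in\mathcal X$ and $d_j\in\mathcal Y_{j/4}$. Changing one argument of $\mathcal B$ at a time, and using the bounds on $\partial_\lambda P$, the same induction gives $(z_j-\tilde z_j)/\Delta\in\mathcal X$ and $(d_j-\tilde d_j)/\Delta\in\mathcal Y_{j/4}$.

Write $F=\cO(\tau^p)$ if $\|D^lF(\tau)\|_\infty\le C_l\tau^{p-l}$ for all $l$, where $D$ is the gradient in $(x,v)$. Fix an integer $p\ge n+1$ and put
\[
j=4p+5,\qquad z=z_{j+1},\qquad E=\tfrac\kappa2\,\partial_v(z_{j+1}+z_j)\,\partial_vd_j .
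\]
Then $z_v$ and $(z-\tilde z)_v/\Delta$ are $\cO(\tau^{-3/4})$, while $E$ and $(E-\tilde E)/\Delta$ are $\cO(\tau^p)$. The remainder $r=u-z$ solves
\begin{equation}\label{eq:rem}
\partial_\tau r=L^\lambda r+\tfrac\kappa2(2z_v+r_v)r_v+E,\qquad r(0)=0 .
\end{equation}

\emph{The remainder.} Since the data are smooth, the coefficient of $r_v$ in \eqref{eq:rem} is bounded. The maximum principle, which does not use the size of that bound, gives $\|r(\tau)\|_\infty\lesssim\tau^{p+1}$.

Fix $\tau$, put $\ell=\tau/\sqrt{2T}$, and consider $(s,y)\mapsto r(\tau+\ell^2s,\ell y)$ on $[-1,0]\times\R^2$. Note that $\ell^2\le\tau/2$. This function solves an equation of the form in (A2). The singular drift is now $\ell\kappa z_v$, so all coefficients and their spatial derivatives are bounded independently of $\tau$. Hence $r=\cO(1)$, and $r_v=\cO(\tau^{-1})$.

The maximum principle, the same rescaling and the linear case of (A2) give the following implication for $p'\ge0$:
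\begin{equation}\label{eq:linrem}
\left.\begin{aligned}&\partial_\tau w=L^\lambda w+a w_v+F,\quad w(0)=0,\\&a=\cO(\tau^{-1}),\quad F=\cO(\tau^{p'})\end{aligned}\right\}
\quad\Longrightarrow\quad w=\cO(\tau^{p'+1}).
\end{equation}
Applied to \eqref{eq:rem}, it shows that $r$ and $\tilde r$ are $\cO(\tau^{p+1})$. The difference $w=r-\tilde r$ solves the equation in \eqref{eq:linrem} with
\[
a=\tfrac\kappa2(2z_v+r_v+\tilde r_v),\qquad
F=E-\tilde E+\kappa(z-\tilde z)_v\tilde r_v+(L^\lambda-L^{\tilde\lambda})\tilde r=\Delta\,\cO(\tau^{p-1}).
\]
So $r-\tilde r=\Delta\,\cO(\tau^p)$. As $p>n$, both $r$ and $(r-\tilde r)/\Delta$ are bounded in $C^n$ uniformly in $\tau$. Adding the bounds on $z$ and $z-\tilde z$ completes the proof.
\end{proof}

To apply the proposition to $\psi\in\cE$, fix a smooth function $\chi$ equal to $1$ to the left of $I$ and to $0$ to the right of $I$, and set
\begin{equation}\label{eq:split}
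k_i=\chi\cdot(\beta_{i,0}+\beta_{i,1}e^x),\qquad f_i=\psi_i-k_i .
\end{equation}
Then $f_i$ is supported in $I$. For smooth potentials of norm at most $M$ we obtain
\begin{equation}\label{eq:ulip}
\tn{u^\psi}_n\le C_{n,M},\qquad\tn{u^\psi-u^{\psi'}}_n\le C_{n,M}\|\psi-\psi'\| .
\end{equation}

\begin{lemma}[Density bounds]\label{lem:dens}
Let $\psi$ be smooth with $\|\psi\|\le M$, and let $p(t,\cdot)$ be the density of $(X_t,V_t)$ under $Q^\psi$. For $t\in[T_1/2,T]$ and every compact $K\subset\R^2$,
\[
p(t,y)\le C_Me^{-|y|}\quad\text{on }\R^2,\qquad p(t,y)\ge c_{M,K}>0\quad\text{on }K .
\]
\end{lemma}

\begin{proof}
Under $Q^\psi$ the generator is $L+\kappa u_v\partial_v$. By \eqref{eq:ulip}, the added drift is uniformly bounded up to time $t_0=T_1/2$. So $p(t_0,\cdot)$ satisfies two-sided Gaussian bounds, by (A3).

Write the Fokker--Planck equation $\partial_tp=L^*p-\kappa u_vp_v-\kappa u_{vv}p$ in nondivergence form. By \eqref{eq:ulip}, the supremum norms of its first-order and zero-order coefficients are $O((T_i-t)^{-3/4})$ on $[T_{i-1},T_i)$, and hence have bounded time integrals. The Feynman--Kac formula gives $p(t,y)=\E[e^\Gamma p(t_0,y+Y)]$. Here $|\Gamma|\le C_M$, and $Y$ is the sum of a term bounded by $C_M$ and the terminal value of a continuous martingale with bounded quadratic variation. Both bounds follow, since $Y$ has uniformly Gaussian tails.
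\end{proof}

\section{A two-sided stability estimate}\label{sec:stab}

The upper bound on the entropy follows directly from the preceding section. For the lower bound we must recover $\psi-\psi'$ from $\partial_v(u^\psi-u^{\psi'})$ alone. We do this with an explicit test function, which exists because $\sigma$ is not constant.

\begin{lemma}[Test functions]\label{lem:test}
Fix $i$, and let $g=(g^\circ,g_0,g_1)\in C^\infty(I)\times\R^2$.
\begin{enumerate}
\item There is $G\in C_c^\infty(\R)$ such that the signed measure $\cD^*G\dd x$ has smile $g$.
\item There are $q,F\in C_c^\infty(\R^3)$ such that
\[
\partial_tq-L^*q=\partial_vF,\qquad\int q(T_i,x,v)\dd v=\cD^*G(x),\qquad
\|q\|_{L^\infty}+\|F\|_{L^2}\le C\|g\| .
\]
They are supported in a compact set independent of $g$, on which $|t-T_i|\le\frac13\min_j(T_j-T_{j-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cD^*G=(G'+G)'$ and $e^x\cD^*G=(e^xG')'$, the first claim asks that
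\[
G''+G'=g^\circ\ \text{ on }I,\qquad G'(x_-)+G(x_-)=g_0,\qquad e^{x_-}G'(x_-)=g_1 .
\]
Solve this equation on $I$. Extend $G$ smoothly, with support in $[x_--1,x_++1]$ and $\|G\|_{H^3}\lesssim\|g\|$.

Take $\vartheta\in C_c^\infty(\R)$ with small support and $\vartheta(0)=1$. Take $\chi_1\in C_c^\infty(\R)$ equal to $1$ on $[x_--1,x_++1]$. Using Fourier multipliers, define
\[
\Psi(t,\cdot)=\chi_1\cdot\vartheta\bigl((t-T_i)(1-\partial_{xx})\bigr)G .
\]
Then $\Psi(T_i)=G$. By Plancherel's theorem, $\|\partial_t^j\partial_x^l\Psi\|_{L^2(\R^2)}\lesssim\|G\|_{H^3}$ when $2j+l\le4$, and $\sup_t\|\partial_t^j\partial_x^l\Psi(t)\|_{H^1}\lesssim\|G\|_{H^3}$ when $2j+l\le2$.

The functions $1$ and $\sigma^2$ are linearly independent, so there are $\zeta_0,\zeta_1\in C_c^\infty(\R)$ with
\[
\int\zeta_0=1,\quad\int\sigma^2\zeta_0=0,\qquad\int\zeta_1=0,\quad\int\sigma^2\zeta_1=2 .
\]
Set $q=\zeta_0(v)\,\cD^*\Psi+\zeta_1(v)\,\partial_t\Psi$. Every term of $L^*q$ other than $\frac12\sigma^2\cD^*q$ is a derivative in $v$. Hence
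\[
\int(\partial_tq-L^*q)\dd v=\partial_t\cD^*\Psi-\cD^*\partial_t\Psi=0 ,
\]
and $F=\int_{-\infty}^v(\partial_tq-L^*q)$ has compact support. The bounds follow from those on $\Psi$ and the embedding $H^1(\R)\subset L^\infty(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let first $\psi,\psi'$ be smooth with norms at most $M$, and put $w=u^\psi-u^{\psi'}$. Constants may depend on $M$.

\emph{Upper bound.} In \eqref{eq:gir}, use the supremum norm of $w_v$ before time $T_1/2$, and the upper bound of Lemma~\ref{lem:dens} afterwards. By \eqref{eq:ulip},
\[
H(Q^\psi\mid Q^{\psi'})\lesssim\tn{w}_1^2\lesssim\|\psi-\psi'\|^2 .
\]

\emph{Lower bound.} Extend $u^\psi$ and $u^{\psi'}$ by zero after $T$. Away from the maturities,
\[
\partial_tw+Lw+aw_v=0,\qquad a=\tfrac\kappa2(u^\psi_v+u^{\psi'}_v).
\]
With $q,F$ from Lemma~\ref{lem:test}, the function $t\mapsto\iint wq\dd x\dd v$ has derivative $-\iint w_v(F+aq)$ for $t\ne T_i$. At $T_i$ it jumps by $\langle\psi_i-\psi_i',g\rangle$. Since it has compact support,
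\[
\langle\psi_i-\psi_i',g\rangle=\iiint w_v\,(F+aq)\dd t\dd x\dd v .
\]
Let $K$ be the compact set of Lemma~\ref{lem:test}. By \eqref{eq:ulip}, $a$ is bounded in $L^2(K)$. So the right-hand side is at most $C\|w_v\|_{L^2(K)}\|g\|$. The lower bound of Lemma~\ref{lem:dens} and \eqref{eq:gir} now give
\[
\|\psi-\psi'\|^2\lesssim H(Q^\psi\mid Q^{\psi'}).
\]

\emph{Comparison with the smiles.} Write $D(\psi,\psi')=H(Q^\psi\mid Q^{\psi'})$. By \eqref{eq:breg}, for smooth $\phi$,
\begin{align*}
\langle\psi'-\psi,m^\psi-m^{\psi'}\rangle&=D(\psi,\psi')+D(\psi',\psi),\\
\langle\phi,m^\psi-m^{\psi'}\rangle&=D(\psi,\psi'+\phi)-D(\psi,\psi')-D(\psi',\psi'+\phi).
\end{align*}
The first identity gives $\|\psi-\psi'\|\lesssim\|m^\psi-m^{\psi'}\|$. The second, with $\|\phi\|=\|\psi-\psi'\|$, gives the converse. This proves the comparison \eqref{eq:three} for smooth potentials.

\emph{Regularity of finite-entropy smiles.} Let $Q\in\cM$. By \eqref{eq:pyth} and \eqref{eq:ulip}, $-\sum_i\E_Q\psi_i(X_{T_i})\le H(Q\mid R)+C$ for smooth $\psi$ with $\|\psi\|\le1$. By duality, the law of $X_{T_i}$ has an $H^1$ density on $(x_-,x_+)$. The window is arbitrary, so this law has a density in $H^1_{\rm loc}(\R)$. In particular $\cC\subset\cH$.

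\emph{Extension to $\cE$.} Let $\psi^j\to\psi$ in $\cE$, with $\psi^j$ smooth. By \eqref{eq:ulip}, $u^{\psi^j}$ converges in every norm $\tn{\cdot}_n$. The limit $u^\psi$ solves the equation between maturities. The functions $u^{\psi^j}$ and $u^{\psi^j}_v$ converge in $L^2_{\rm loc}([0,T]\times\R^2)$. So the weak form of \eqref{eq:hjb}, including the conditions at $T_i$, passes to the limit.

By Pinsker's inequality, $Q^{\psi^j}$ converges in total variation to a probability measure $Q^\psi$. By Lemma~\ref{lem:dens} for $R=Q^0$, the drifts converge in $L^2(R\otimes\mathrm dt)$. Hence \eqref{eq:dens} holds for $Q^\psi$. The bounds of Lemma~\ref{lem:dens} pass to the limit. Together with Girsanov's theorem, they show that $Q^\psi\in\cM$ and that \eqref{eq:gir} holds on $\cE\times\cE$, with a continuous right-hand side. The sequence $m^{\psi^j}$ is Cauchy in $\cH$, and its limit must be $m(Q^\psi)$. Thus \eqref{eq:breg} and the comparison \eqref{eq:three} extend to $\cE$.

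Finally, \eqref{eq:pyth} and the lower semicontinuity of relative entropy give
\begin{equation}\label{eq:weak}
H(Q\mid Q^\psi)\le H(Q\mid R)+\Lambda(\psi)+\langle\psi,m(Q)\rangle,\qquad Q\in\cM,\ \psi\in\cE .
\end{equation}
By \eqref{eq:breg} with $\psi'=0$, the right-hand side vanishes for $Q=Q^\psi$. This proves the minimizing property and uniqueness.
\end{proof}

For any $m\in\cH$, identity \eqref{eq:breg} can be written as
\begin{equation}\label{eq:phi}
\Phi(\psi')-\Phi(\psi)=\langle\psi'-\psi,m-m^\psi\rangle+H(Q^\psi\mid Q^{\psi'}).
\end{equation}
Hence $\Phi$ is strictly convex and continuously differentiable on $\cE$, with derivative $m-m^\psi$.

\section{Existence of the potentials}\label{sec:exist}

\subsection{Interior smiles}

\begin{proof}[Proof of Theorem~\ref{thm:rep}, except (i)$\Rightarrow$(ii)]
Assume (iii). The densities are positive by Lemma~\ref{lem:dens}, so (i) holds. The assertions on $Q^\star$ and $\psi^\star$, and the formula for $\Phi(\psi)-\Phi(\psi^\star)$, follow from Theorem~\ref{thm:stab} and \eqref{eq:phi}.

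Let $\Phi'$ be the functional associated with another smile $m'$. By \eqref{eq:phi} and Theorem~\ref{thm:stab}, $\Phi'(\psi)-\Phi'(\psi^\star)\ge c-\|m'-m\|$ when $\|\psi-\psi^\star\|=1$. If $\|m'-m\|<c$, the convex continuous functional $\Phi'$ therefore has a minimizer $\psi$ in the open unit ball around $\psi^\star$. Then $m'=m^\psi\in\cC$. This proves (ii).

Assume (ii). For each $g\in\cH$ there are $\varepsilon>0$ and $Q\in\cM$ with $m(Q)=m-\varepsilon g$. By \eqref{eq:weak},
\[
\varepsilon\langle\psi,g\rangle\le H(Q\mid R)+\Phi(\psi),\qquad\psi\in\cE .
\]
By the uniform boundedness principle, the sublevel sets of $\Phi$ are bounded. So $\Phi$ has a minimizer, and (iii) follows.
\end{proof}

In particular $m(R)\in\operatorname{int}\cC$. If $m\notin\operatorname{int}\cC$, the Hahn--Banach theorem therefore provides $\psi\in\cE\setminus\{0\}$ with
\begin{equation}\label{eq:sep}
\langle\psi,m'\rangle\ge\langle\psi,m\rangle\qquad\text{for all }m'\text{ in the closure of }\cC .
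\end{equation}
To rule this out, we use the fact that the volatility can be steered.

\begin{lemma}[Steering the volatility factor]\label{lem:steer}
Let $Q\in\cM$ and $0\le t'<t''\le T$. Let $Y_t=y(t,X_t)$ with $y\in C_b^\infty$, or let $Y$ be a bounded $\mathcal F_{t'}$-measurable random variable. For $\Theta\ge1$ there is $Q'\in\cM$, equal to $Q$ on $\mathcal F_{t'}$, under which $V$ has drift $b(V)-\Theta(V-Y)$ on $[t',t'']$. With $C$ independent of $\Theta$,
\[
\E_{Q'}|V_t-Y_t|^2\le C\bigl(e^{-\Theta(t-t')}+\Theta^{-1}\bigr),\qquad t\in[t',t''].
\]
\end{lemma}

\begin{proof}
We have $V_{t'}\in L^2(Q)$, and the new equation has Lipschitz coefficients. The process $V-Y$ has drift $-\Theta(V-Y)+O(1)$ and bounded diffusion coefficients. It\^o's formula and Gronwall's lemma give the estimate. The added drift is square integrable, so the entropy is finite by Girsanov's theorem.
\end{proof}

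\subsection{Finite entropy and positive densities}

Under \eqref{eq:sep}, a calibrated measure minimizes the price of $\psi$. Such a measure should use the volatility $\sigma_-$ or $\sigma_+$ wherever the minimal price is not affine in $S$. These values are never attained, so the minimal price is affine. Positivity of the densities then forces $\psi=0$.

\begin{proof}[Proof of Theorem~\ref{thm:rep}, (i)$\Rightarrow$(ii)]
Let $\bar Q\in\cM$ have smile $m$, and suppose that \eqref{eq:sep} holds with $\psi\ne0$. Let $i$ be the largest index with $\psi_i\ne0$.

For $\varepsilon\in(0,1)$, the smile of $(1-\varepsilon)\bar Q+\varepsilon R$ is interior to $\cC$. So it has a potential, and its optimizer has entropy at most $H(\bar Q\mid R)$. Approximating these potentials by smooth ones, we obtain measures $Q_n$ generated by smooth potentials, such that
\[
Q_0=R,\qquad m(Q_n)\to m,\qquad\sup_nH(Q_n\mid R)<\infty .
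\]

Fix $T_{i-1}<t_1<t_2<T_i$. Let $U_n(x,v)$ be the pairing of $\psi_i$ with the density of $X_{T_i}$, for the dynamics of $Q_n$ started from $(x,v)$ at time $t_2$. By (A3), $U_n$ is bounded and Lipschitz. So is
\[
g_n(x):=\min_{j\le n}\inf_vU_j(x,v).
\]
By (A4) there is a bounded solution $w_n$ on $(-\infty,t_2]\times\R$ of
\begin{equation}\label{eq:bsb}
\partial_tw+\tfrac12\min\{\sigma_-^2\cD w,\ \sigma_+^2\cD w\}=0
\end{equation}
with $w_n(t_2)=g_n$. The sequence $(w_n)$ is nonincreasing. Put
\[
\Gamma_n:=\langle\psi_i,m_i(Q_n)\rangle-\E_{Q_n}w_n(t_1,X_{t_1}).
\]

\emph{The gap $\Gamma_n$ tends to zero.} Fix $n$ and a small $\varepsilon>0$. On $[t_1,t_2-\varepsilon]\times\R$ the function $\cD w_n$ is bounded and uniformly continuous. So there is $s\in C_b^\infty$, with values in a compact subset of $(\sigma_-,\sigma_+)$, such that $\partial_tw_n+\frac12s^2\cD w_n\le\varepsilon$ there. Choose also step functions $\hat\jmath(x)\le n$ and $\hat v(x)$ with $U_{\hat\jmath(x)}(x,\hat v(x))\le g_n(x)+\varepsilon$ for $|x|\le1/\varepsilon$.

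Construct $Q'\in\cM$ as follows, using Lemma~\ref{lem:steer} twice. Follow $Q_n$ until $t_1$. Steer $V$ towards $\sigma^{-1}(s(t,X_t))$ until $t_2-\varepsilon$, and towards $\hat v(X_{t_2-\varepsilon})$ until $t_2$. Afterwards use the dynamics of $Q_j$ with $j=\hat\jmath(X_{t_2-\varepsilon})$. Letting $\Theta\to\infty$ and then $\varepsilon\to0$, we get
\begin{align*}
\langle\psi_i,m_i(Q')\rangle=\E_{Q'}U_j(X_{t_2},V_{t_2})
&\le\E_{Q'}w_n(t_2-\varepsilon,X_{t_2-\varepsilon})+o(1)\\
&\le\E_{Q_n}w_n(t_1,X_{t_1})+o(1).
\end{align*}
The first inequality uses the uniform continuity of $U_0,\dots,U_n$ and $w_n$. The second is It\^o's formula. The measures $Q'$ and $Q_n$ have the same marginals at earlier maturities, so \eqref{eq:sep} gives $\Gamma_n\le\langle\psi,m(Q_n)-m\rangle$.

In the other direction, $\langle\psi_i,m_i(Q_n)\rangle\ge\E_{Q_n}w_n(t_2,X_{t_2})$. By \eqref{eq:bsb}, $w_n(t,X_t)$ is a $Q_n$-submartingale with drift at least $\omega(V_t)|\cD w_n|$, where
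\[
\omega:=\tfrac12\min\{\sigma^2-\sigma_-^2,\ \sigma_+^2-\sigma^2\}>0 .
\]
Therefore
\begin{equation}\label{eq:gap}
0\le\E_{Q_n}\int_{t_1}^{t_2}\omega(V_t)\,|\cD w_n(t,X_t)|\dd t\le\Gamma_n\longrightarrow0 .
\end{equation}

\emph{The limit is affine in the price.} The $w_n$ are bounded above by $\sup g_0$. The expectations $\E_{Q_n}w_n(t_1,X_{t_1})$ converge, and the laws of $X_{t_1}$ are tight. So $w_n(t_1,x_n)$ is bounded along some bounded sequence $(x_n)$. By Harnack's inequality for $\sup g_0-w_n$, the $w_n$ are locally uniformly bounded on $(t_1,t_2)\times\R$. By (A4) they converge there, locally in $C^{1,2}$, to a solution $w$ of \eqref{eq:bsb}.

Suppose that $\cD w\not\equiv0$. Then $|\cD w_n|\ge c$ on some rectangle for large $n$. By (A5), $X$ crosses this rectangle from left to right, without leaving it, with $Q_n$-probability at least some $c'>0$. Since the entropies are bounded, $Q_n(\sup_t|V_t|>A)\le c'/2$ for some $A$ and all $n$. This contradicts \eqref{eq:gap}. Hence $\cD w=\partial_tw=0$, that is, $w(t,x)=\ell(x)$ for a function $\ell(x)=a_0+a_1e^x$.

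From $w_0\ge\ell$ we get $P_{T_i-t_2}\psi_i=U_0\ge\ell$. Next, for $t\in(t_1,t_2)$ the submartingale property gives $\langle\psi_i,m_i(Q_n)\rangle\le\Gamma_n+\E_{Q_n}w_n(t,X_t)$. Under $Q_n$, both $X_t$ and $S_t$ are bounded in $L^2$ uniformly in $n$, and $\E_{Q_n}\ell(X_t)=\ell(x_0)$. Passing to the limit, we obtain
\begin{equation}\label{eq:aff}
P_{T_i-t_2}\psi_i\ge\ell,\qquad\langle\psi_i,m_i\rangle\le\ell(x_0).
\end{equation}

\emph{Use of positivity.} The function $\ell$ may depend on $t_2$. The semigroup fixes $\ell$, so $\ell\le\sup P_T\psi_i<\infty$. Together with the lower bound on $\ell(x_0)$, this bounds $(a_0,a_1)$ independently of $t_2$. Letting $t_2\uparrow T_i$ along a subsequence in \eqref{eq:aff}, we find $\ell$ of the same form such that $\psi_i-\ell$ is a nonnegative distribution and $\langle\psi_i,m_i\rangle\le\ell(x_0)$.

Thus $\psi_i-\ell$ is a nonnegative measure, and the density of $X_{T_i}$ under $\bar Q$ has nonpositive integral against it. This density is continuous on $\R$, so it is positive in a neighbourhood of $I$. Hence $\psi_i=\ell$ in that neighbourhood. Since $\psi_i$ vanishes to the right of $I$, we get $\ell=0$, and then $\psi_i=0$. This contradicts the choice of $i$.
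\end{proof}

\subsection{Local volatility smiles}

\begin{proof}[Proof of Proposition~\ref{prop:lv}]
Let $m$ be the smile generated by $s$.

\emph{The smile lies in the closure of $\cC$.} Define $s^\varepsilon$ by replacing $s$ with a fixed constant in $(\sigma_-,\sigma_+)$ on each $[T_i-\varepsilon,T_i)$. Let $X^\varepsilon$ be the corresponding diffusion driven by $W$, and let $m^\varepsilon$ be its smile. As $\varepsilon\to0$, the laws of $X^\varepsilon_{T_i}$ converge weakly to those generated by $s$. Their densities are bounded in $H^2(\R)$. Indeed, the density at time $T_1/2$ does not depend on $\varepsilon$, and the energy estimates for the Fokker--Planck equation involve only $\sigma_-$ and the $x$-derivatives of $s^\varepsilon$. Hence $m^\varepsilon\to m$ in $\cH$.

Fix $\varepsilon$, and steer $V$ towards $\sigma^{-1}(s^\varepsilon(t,X_t))$ by applying Lemma~\ref{lem:steer} on successive intervals. By Gronwall's lemma, $\E|X_{T_i}-X^\varepsilon_{T_i}|^2\to0$ as $\Theta\to\infty$. On $[T_i-\varepsilon,T_i]$ the drift of $V$ does not depend on $X$. Conditioning as in Lemma~\ref{lem:lin}, we see that the law of $X_{T_i}$ is a mixture of Gaussian laws with variance at least $\kappa\sigma_-^2\varepsilon$. Its density is thus bounded in $C^2$ uniformly in $\Theta$. So the smiles converge to $m^\varepsilon$ in $\cH$.

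\emph{The smile is interior.} Let $g\in\cH$ have smooth components. Take $G_1,\dots,G_N$ from Lemma~\ref{lem:test}(1), and $\Psi\in C_c^\infty((0,T]\times\R)$ with $\Psi(T_i)=G_i$. Let $\pi(t,x)$ be the density generated by $s$; it is smooth and positive for $t>0$. For small $|\varepsilon|$, set
\[
\tilde\pi=\pi+\varepsilon\cD^*\Psi,\qquad\tilde s^2=\frac{s^2\pi+2\varepsilon\partial_t\Psi}{\tilde\pi}.
\]
Then $\partial_t\tilde\pi=\frac12\cD^*(\tilde s^2\tilde\pi)$, and $\tilde s$ satisfies the hypotheses of the proposition. By uniqueness for the Fokker--Planck equation, $\tilde s$ generates the smile $m+\varepsilon g$. This smile lies in the closure of $\cC$ by the first step. Any $\psi$ satisfying \eqref{eq:sep} therefore annihilates all such $g$, and is zero. So $m\in\operatorname{int}\cC$.
\end{proof}

\begin{remark}[All strikes]
Suppose that full marginals with positive continuous densities are prescribed, and that some element of $\cM$ has these marginals. Let $Q_I^\star$ be the optimizer for the window $I$. For $I\subset I'$, \eqref{eq:weak} gives $H(Q_{I'}^\star\mid Q_I^\star)\le H(Q^\star_{I'}\mid R)-H(Q_I^\star\mid R)$. So $Q_I^\star$ converges in total variation as $I\uparrow\R$. By lower semicontinuity, the limit is the optimizer for the full marginals. We do not prove that the potentials converge.
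\end{remark}

\section{Convergence rates}\label{sec:rates}

From now on $m$ is admissible, $\nu_i$ is the law of $X_{T_i}$ under $Q^\star$, and constants may depend on $m$.

\subsection{The preconditioned iteration}

\begin{proof}[Proof of Theorem~\ref{thm:expo}]
Let $\psi$ lie in the bounded set $\{\Phi\le\Phi(\hat\psi^0)\}$, and put $r=m^\psi-m$. By \eqref{eq:phi} and Theorem~\ref{thm:stab},
\[
\Phi(\psi+s\mathcal Jr)-\Phi(\psi)\le(Cs^2-s)\|r\|^2,\qquad0\le s\le1 .
\]
So the step sizes are well defined and bounded below, and the iterates stay in this set. Each step decreases $\Phi$ by at least $c\|r\|^2\ge c'H(Q^\star\mid Q^\psi)$, again by Theorem~\ref{thm:stab}. Since $H(Q^\star\mid Q^\psi)=\Phi(\psi)-\Phi(\psi^\star)$, the entropy contracts by a fixed factor. The last assertion follows from the comparison \eqref{eq:three}.
\end{proof}

\subsection{The Sinkhorn iteration}

Let $\cE^0\subset\cE$ be the dense subspace on which every $\psi_i^\circ$ belongs to $L^2(I)$. Equip it with the inner product
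\[
(\phi,\psi)_0:=\sum_i\Bigl(\int_I\phi_i^\circ\psi_i^\circ\dd\nu_i+\beta_i(\phi)\cdot\beta_i(\psi)\Bigr)
\]
and the associated norm $|\cdot|_0$. Write $e_n:=H(Q^\star\mid Q^{\psi^n})$. The Sinkhorn iteration behaves like a gradient descent in $\cE^0$. Its speed is governed by how well $\cE^0$ approximates $\psi^\star$.

\begin{proposition}[Comparison with a square integrable potential]\label{prop:oracle}
The iteration is well defined and $(e_n)$ is nonincreasing. For every $g\in\cE^0$ with $\|g-\psi^\star\|\le1$ and every $n$,
\begin{equation}\label{eq:oracle}
ne_n+|\psi^n|_0^2\le C\bigl(1+|g|_0^2+n\|g-\psi^\star\|^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Well-posedness.} Consider the update at maturity $T_i$, from a potential $\psi$ with $\Phi(\psi)\le\Phi(0)$. Then $\|\psi\|\le C$. So $\eta$ is bounded in $H^1(I)$ and bounded below on compact sets, uniformly in $\psi$. This bounds $\xi$ on $I$. It also bounds $\xi_+$, which is the logarithm of the ratio of the masses of $(x_+,\infty)$ under $\eta$ and $\nu_i$.

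The two conditions to the left of $I$ say that the coefficients of $\xi$ minimize the strictly convex function
\[
(a_0,a_1)\longmapsto\int_{x<x_-}e^{-a_0-a_1e^x}\dd\eta+\int_{x<x_-}(a_0+a_1e^x)\dd\nu_i .
\]
Choose $x'$ such that the mean of $e^x$ under $\nu_i(\cdot\mid x<x_-)$ lies in $(e^{x'},e^{x_-})$. For $(a_0,a_1)\ne0$, either $a_0+a_1e^x$ is negative somewhere on $[x',x_-]$, or the second integral is positive. As $\eta\ge c$ on $[x',x_-]$, the function is coercive, uniformly in $\eta$. Hence $\xi$ exists, is unique, and satisfies $\|\xi\|_{L^\infty}\le C$.

\emph{Entropy decrement.} Let $\psi'$ be the updated potential. By \eqref{eq:breg} and the Gibbs variational inequality,
\[
\Lambda(\psi')-\Lambda(\psi)=\xi_+-\E_{Q^{\psi'}}\xi(X_{T_i})-H(Q^{\psi'}\mid Q^\psi)\le\xi_++\log\int e^{-\xi}\dd\eta=\xi_+ .
\]
The probability measures $\nu_i$ and $e^{-\xi}\eta$ have the same smile, so they give the same integral to $\xi$. Therefore
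\[
\Phi(\psi)-\Phi(\psi')\ge-\int\xi\dd\nu_i=H(e^{-\xi}\eta\mid\eta)\ge c\int\xi^2\dd\eta .
\]
By induction, all updates are well defined and decrease $\Phi$.

Put $d_n=(e_n-e_{n+1})^{1/2}$. For each update in the sweep starting from $\psi^n$, we have $\|\xi\|_{L^2(I)}\lesssim d_n$, and the three coefficients of $\xi$ outside $I$ are $O(d_n)$. Hence $|\psi^{n+1}-\psi^n|_0\lesssim d_n$. Theorem~\ref{thm:stab} gives, for the intermediate potentials $\psi$ of this sweep,
\[
\|m^\psi-m^{\psi^n}\|\lesssim d_n,\qquad\|\xi\|_{H^1(I)}\lesssim\|m^\psi-m\|\lesssim e_n^{1/2}.
\]

\emph{Comparison with a gradient step.} On $I$ we have $\eta-\nu_i=\nu_i\xi+\nu_i(e^\xi-1-\xi)$. Since $\|\xi\|_{L^\infty(I)}^2\lesssim\|\xi\|_{L^2(I)}\|\xi\|_{H^1(I)}$,
\[
\|\nu_i(e^\xi-1-\xi)\|_{H^1(I)}\lesssim\|\xi\|_{L^\infty(I)}\|\xi\|_{H^1(I)}\lesssim d_n^{1/2}e_n^{3/4}.
\]
The function $\xi_+\nu_i$ is $O(d_n)$ in $H^1(I)$, and the two scalar components of $m_i^\psi-m_i$ are $O(d_n)$. Recall that $d_n^2\le e_n\le e_0$. Summing over the maturities, we get
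\[
(\phi,\psi^{n+1}-\psi^n)_0\le-\langle\phi,m-m^{\psi^n}\rangle+C\|\phi\|\,d_n^{1/2}e_n^{1/4},\qquad\phi\in\cE^0 .
\]
Take $\phi=\psi^n-g$, and put $\varepsilon=\|g-\psi^\star\|$. Then $\|\phi\|\lesssim e_n^{1/2}+\varepsilon$. By convexity,
\[
\langle\phi,m-m^{\psi^n}\rangle\ge\Phi(\psi^n)-\Phi(g)\ge e_n-C\varepsilon^2 .
\]
Expanding the square and using Young's inequality, we find
\begin{align*}
|\psi^{n+1}-g|_0^2-|\psi^n-g|_0^2
&\le-2e_n+C\bigl(\varepsilon^2+d_n^2+(e_n^{1/2}+\varepsilon)d_n^{1/2}e_n^{1/4}\bigr)\\
&\le-e_n+C'(\varepsilon^2+d_n^2).
\end{align*}
Since $\sum_jd_j^2\le e_0$ and $\sum_{j<n}e_j\ge ne_n$, summation proves \eqref{eq:oracle}.
\end{proof}

To approximate $\psi^\star$ we contract its support and then mollify. Fix $o\in(x_-,x_+)$, and let $r_o$ be its distance to the endpoints. For $0<\varepsilon\le1$ and $|s|\le\varepsilon r_o$, define
\[
A(x)=o+(1+\varepsilon)(x-o)+s .
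\]
Then $A^{-1}(I)\subset I$. For $\psi=f+k$ as in \eqref{eq:split}, set $\psi^{\varepsilon,s}:=f\circ A+k\in\cE$.

\begin{lemma}[Inner variations]\label{lem:inner}
If every $\nu_i$ belongs to $H^2(I)$ and $\|\psi\|\le M$, then $|\Phi(\psi^{\varepsilon,s})-\Phi(\psi)|\le C_M\varepsilon$.
\end{lemma}

\begin{proof}
By density we may assume that $\psi$ is smooth. Put $\lambda=1+\varepsilon$. The linear part of $\Phi$ changes by $\sum_i\langle f_i,\lambda^{-1}\nu_i\circ A^{-1}-\nu_i\rangle$. This is $O(\varepsilon)$, because the second factor has $H^1(I)$ norm at most $C\varepsilon\|\nu_i\|_{H^2(I)}$.

Let $\tilde u$ solve \eqref{eq:hjb} with generator $L^\lambda$ and data $f+k\circ A^{-1}$. Then $\tilde u(t,A(x),v)$ solves \eqref{eq:hjb} with generator $L$ and data $\psi^{\varepsilon,s}$. So $\Lambda(\psi^{\varepsilon,s})=\tilde u(0,A(x_0),v_0)$. The derivatives of $k$ decay exponentially, so $k\circ A^{-1}-k$ is $O(\varepsilon)$ in every $C^j$. By Proposition~\ref{prop:pde}, $\tilde u(0)-u^\psi(0)=O(\varepsilon)$ uniformly, and $u^\psi(0)$ is Lipschitz. Since $|A(x_0)-x_0|\lesssim\varepsilon$, the lemma follows.
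\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sink}]
By \eqref{eq:oracle}, $\limsup_ne_n\le C\|g-\psi^\star\|^2$. As $\cE^0$ is dense, $e_n\to0$.

Suppose that the densities are in $H^2(I)$, and write $\psi^\star=f+k$. Lemma~\ref{lem:inner} and Theorems~\ref{thm:stab} and~\ref{thm:rep} give
\[
\|f\circ A-f\|_{H^{-1}}^2\lesssim\Phi\bigl((\psi^\star)^{\varepsilon,s}\bigr)-\Phi(\psi^\star)\lesssim\varepsilon .
\]
Let $\varrho_\varepsilon$ be a standard mollifier supported in $[-\varepsilon r_o,\varepsilon r_o]$, and put
\[
F=\int\varrho_\varepsilon(s)\,f\circ A\dd s,\qquad g=F+k .
\]
Then $\|g-\psi^\star\|^2\lesssim\varepsilon$. Since $\partial_x(f\circ A)=(1+\varepsilon)\partial_s(f\circ A)$ and $\int\varrho_\varepsilon'=0$,
\[
F'=-(1+\varepsilon)\int\varrho_\varepsilon'(s)\,(f\circ A-f)\dd s .
\]
So $\|F\|_{L^2}^2=\|F\|_{H^{-1}}^2+\|F'\|_{H^{-1}}^2\lesssim\varepsilon^{-1}$, and $|g|_0^2\lesssim\varepsilon^{-1}$. Taking for $\varepsilon$ a small multiple of $n^{-1/2}$ in \eqref{eq:oracle}, we conclude that
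\begin{equation}\label{eq:sqrt}
ne_n+|\psi^n|_0^2\le C\sqrt n,\qquad n\ge1 .\qedhere
\end{equation}
\end{proof}

\subsection{The lower bound}

The minimal entropy is a Lipschitz function of the size of the window. Wherever its derivative is positive, the optimal potential must be singular at an endpoint.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\cE_\theta$ be the space of potentials for the window $I_\theta$. It is a closed subspace of $\cE$, and the dual functional for $I_\theta$ is the restriction of $\Phi$. Let $\psi^\star_\theta$ be its minimizer, and put $J(\theta)=-\Phi(\psi_\theta^\star)$. The function $J$ is nondecreasing. The $\psi_\theta^\star$ are bounded in $\cE$, because $\Phi(\psi_\theta^\star)\le\Phi(0)$.

\emph{The function $J$ is locally Lipschitz.} Fix $\theta_0\in(0,1)$, and choose the cutoff $\chi$ in \eqref{eq:split} to be constant on each side of $I_{\theta_0}$. If $\theta/(1+\varepsilon)\ge\theta_0$, then $(\psi_\theta^\star)^{\varepsilon,0}\in\cE_{\theta/(1+\varepsilon)}$. Lemma~\ref{lem:inner} gives $J(\theta)-J(\theta/(1+\varepsilon))\le C\varepsilon$.

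\emph{It is constant for at most one centre.} If $J$ is constant, uniqueness of the minimizer gives $\psi^\star_1\in\cE_\theta$ for all $\theta$. Each component of $\psi^\star_1$ then vanishes to the right of $o$, and is affine in $e^x$ to the left of $o$. If this holds for two different centres, then $\psi_1^\star=0$ and $m=m(R)$, which is excluded.

For any other centre, $J'>0$ on a set of positive measure. Fix $\theta$ in this set.

\emph{Singularity of the potential.} For $g\in\cE_\theta$ near $\psi^\star_\theta$, Theorems~\ref{thm:stab} and~\ref{thm:rep} give $\Phi(g)-\Phi(\psi_\theta^\star)\lesssim\|g-\psi^\star_\theta\|^2$. For $g\in\cE_{\theta-\varepsilon}$, the left-hand side is at least $J(\theta)-J(\theta-\varepsilon)$. Hence, for all small $\varepsilon$,
\begin{equation}\label{eq:far}
\operatorname{dist}(\psi_\theta^\star,\cE_{\theta-\varepsilon})\ge c\sqrt\varepsilon .
\end{equation}

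From now on $\psi^\circ$, $|\cdot|_0$, $\psi^n$ and $e_n$ refer to the window $I_\theta$. Suppose that $\psi\in\cE_\theta$ and that $\psi^\circ$ is integrable. The set $I_\theta\setminus I_{\theta-\varepsilon}$ consists of two intervals of length $O(\varepsilon)$. On them, $\psi$ differs from an element of $\cE_{\theta-\varepsilon}$ by an integrable function. On each interval, replace that function by a Dirac mass with the same integral, placed at the adjacent endpoint of $I_{\theta-\varepsilon}$. The result lies in $\cE_{\theta-\varepsilon}$. Since $H^1$ functions are $\frac12$-H\"older continuous,
\begin{equation}\label{eq:near}
\operatorname{dist}(\psi,\cE_{\theta-\varepsilon})\lesssim\sqrt\varepsilon\,\bigl(\|\psi^\circ\|_{L^1(I_\theta\setminus I_{\theta-\varepsilon})}+\varepsilon|\beta|\bigr).
\end{equation}
The right-hand side is $o(\sqrt\varepsilon)$. In view of \eqref{eq:far}, this proves the second assertion.

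\emph{The rate.} If $\psi^\circ$ is square integrable, the right-hand side of \eqref{eq:near} is at most $C\varepsilon|\psi|_0$. Apply this to $\psi^n$. By \eqref{eq:far}, Theorem~\ref{thm:stab} and \eqref{eq:sqrt},
\[
c\sqrt\varepsilon\le\|\psi^n-\psi_\theta^\star\|+C\varepsilon|\psi^n|_0\le Ce_n^{1/2}+C\varepsilon n^{1/4}.
\]
Taking for $\varepsilon$ a sufficiently small multiple of $n^{-1/2}$ gives $e_n\ge c'n^{-1/2}$. The upper bound is Theorem~\ref{thm:sink}.
\end{proof}

\appendix
\section{Auxiliary results}

We use the following classical facts.

\begin{itemize}
\item[(A1)] For initial data in $C_b^\infty(\R^2)$, the equation $\partial_\tau u=L^\lambda u+\frac\kappa2u_v^2$ has a unique solution in $C_b^\infty([0,T]\times\R^2)$. See \cite[Theorem V.8.1]{LSU}; higher regularity follows from the Schauder estimates.

\item[(A2)] Let $r$ be a smooth bounded solution on $[-1,0]\times\R^2$ of
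\[
\partial_sr=\mathsf A:D^2r+\mathsf b\cdot Dr+\vartheta r_v^2+F,
\]
where $\vartheta\in[0,1]$ is a constant and $\mathsf A$ is uniformly elliptic and independent of time. Then $\|r(0)\|_{C^n}$ is bounded in terms of $n$, the ellipticity constant, $\sup|r|$, and the spatial $C^{n+2}$ norms of $\mathsf A$, $\mathsf b$ and $F$. If $\vartheta=0$, the bound is $C(\sup|r|+\sup_s\|F(s)\|_{C^{n+2}})$, by homogeneity. The gradient bound is \cite[Theorem V.3.1]{LSU}. Higher derivatives follow by differentiating in space and applying the interior $W^{2,1}_p$ estimates of \cite[Chapter IV]{LSU}.

\item[(A3)] Consider a uniformly elliptic diffusion with coefficients in $C_b^\infty$. Its transition density over a fixed positive time satisfies two-sided Gaussian bounds, whose constants depend on the drift only through its supremum norm \cite{Aro}. The density is smooth, and its derivatives in both space variables satisfy Gaussian upper bounds \cite[Chapter 9]{Fri}.

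\item[(A4)] For bounded Lipschitz terminal data, \eqref{eq:bsb} has a unique bounded, uniformly continuous solution that is $C^{1,2}$ before the terminal time. The comparison principle holds. For some $\gamma\in(0,1)$, the interior $C^{1+\gamma/2,2+\gamma}$ norms of a solution are bounded by its local supremum norms. A solution also solves a linear uniformly parabolic equation with bounded measurable coefficients. Nonnegative solutions of such equations satisfy the Krylov--Safonov Harnack inequality. See \cite[Chapters 4--6]{Kry}.

\item[(A5)] Let $X$ be a real It\^o process with bounded drift and with volatility in $[\sigma_-,\sigma_+]$. The probability that $X$ stays within $\varepsilon$ of a given continuous path from $X_0$ is bounded below by a positive constant. This constant depends only on the path, $\varepsilon$, $T$ and the bounds on the coefficients. See \cite[Section I.8]{Bass}.
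\end{itemize}

\end{document}
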